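\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Aut}{\mathrm{Aut}}
\numberwithin{equation}{section}

\title{Singular Values and Vectors of Odd-Order Kikuchi Matrices:\\ A Disproof of the Wein--El Alaoui--Moore Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Kikuchi hierarchy is a family of spectral methods for tensor PCA, indexed by a level $\ell$ that trades running time for sensitivity. When the tensor has odd order $p$, the Kikuchi matrix is rectangular with vanishing aspect ratio, and its signal is far smaller in norm than its noise. Wein, El Alaoui, and Moore conjectured that the leading singular value nevertheless detects, and the leading singular vectors recover, a spike of strength $\ell^{-(p-2)/4}n^{-p/4}$, up to logarithmic factors.

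This paper disproves both halves of the conjecture, each by a power of $n$. For $p=3$ and all levels between a large constant and a small power of $n$, the leading singular value cannot reliably detect any spike of strength $O(n^{-3/4})$. For every odd $p$, the proposed estimator at level $\ell=p$ is asymptotically uncorrelated with spikes of strength up to $n^{-p/4+\delta}$. In both cases the noise has outlying singular values of its own, which the signal barely displaces.
\end{abstract}

\section{Introduction}

The spiked tensor model \cite{MR} is a standard testbed for computational limits in high-dimensional inference. In its Rademacher form, the data are
\begin{equation}\label{model}
Y_E=\lambda x^E+G_E,\qquad E\subset[n],\quad |E|=p,
\end{equation}
where $\lambda>0$ is the signal strength, $x$ is uniform on $\{\pm1\}^n$, $x^E=\prod_{i\in E}x_i$, and the $G_E$ are standard Gaussians, independent of each other and of $x$. A test achieves \emph{strong detection} if it distinguishes $Y$ from $G$ with vanishing error probabilities. An estimator achieves \emph{strong recovery} if its absolute correlation with $x$ tends to one in probability.

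\subsection{Even order}

For even $p$, Wein, El Alaoui, and Moore \cite{WEM} form a square matrix indexed by the $\ell$-subsets of $[n]$, with entry $Y_{S\sd T}$ when $|S\sd T|=p$. Its leading eigenvalue and eigenvector achieve strong detection and recovery once
\begin{equation}\label{tradeoff}
\lambda\geq \ell^{-(p-2)/4}n^{-p/4}\,\mathrm{polylog}(n).
\end{equation}
Bandeira, Cipolloni, Schr\"oder, and van Handel \cite{BCSvH} locate the exact phase transition for $\ell<3p/4$, and Kothari and Xu \cite{KX} remove the logarithm from (\ref{tradeoff}). Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{BKNPW1} identify the limiting spectrum of the noise and ask whether it has outliers.

\subsection{Odd order}

For $p=2r+1$, the corresponding matrix has rows indexed by $\ell$-sets $S$ and columns by $(\ell+1)$-sets $T$:
\[
M_{S,T}=M(Y)_{S,T}=\begin{cases}Y_{S\sd T},&|S\sd T|=p,\\0,&\text{otherwise.}\end{cases}
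\]
From the leading left and right unit singular vectors $\tilde u$ and $\tilde v=M^\top\tilde u/\|M\|$, the spike is estimated by
\begin{equation}\label{xhat}
\hat x_i=\sum_{S\not\ni i}\tilde u_S\,\tilde v_{S\cup\{i\}},\qquad i\in[n].
\end{equation}

\begin{conjecture}[Appendix C of \cite{WEM}]
Let $p\geq3$ be odd. Under (\ref{tradeoff}), (i) comparing $\|M\|$ with a suitable threshold achieves strong detection, and (ii) $\hat x$ achieves strong recovery.
\end{conjecture}

The difficulty is that $M$ has aspect ratio $\beta_n=(\ell+1)/(n-\ell)$, which vanishes, and at the scale (\ref{tradeoff}) its signal is negligible in norm. Feldman \cite{F} shows why this need not matter. For a low-rank signal in i.i.d.\ noise, a signal-to-noise ratio of order $\beta_n^{1/4}$ displaces the leading singular value by a relative amount of order $\sqrt{\beta_n}$, enough to leave the bulk. Tensor unfolding succeeds for this reason \cite{HSS,BHH,FD}, and the lowest level $\ell=r$ is an unfolding. The conjecture asks for the same behavior at every level. To our knowledge it has remained open. Guarantees for odd order use other statistics, such as matrices quadratic in the data \cite{WEM,KX,SH}; see also \cite{Li}.

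We show that the conjecture is false. One step of the proof resembles \cite{F} in reducing the singular value problem to a Schur complement whose terms are bounded on separate vanishing scales. For the Kikuchi matrix, the relative displacement at $\lambda\asymp n^{-p/4}$ turns out to be $O(n^{-p/2})$ in place of $\sqrt{\beta_n}$. This does not exceed the fluctuation under the null.

\subsection{Assumptions and notation}

The order $p=2r+1\geq3$ is fixed and $n\to\infty$. We work under one of two assumptions on the level:
\begin{itemize}
\item[] (L1) $\ell=p$.
\item[] (L2) $p=3$ and $\ell=\ell(n)$ satisfies $\ell_0\leq\ell\leq n^{\delta_0}$, where $\ell_0$ is a sufficiently large and $\delta_0>0$ a sufficiently small absolute constant.
\end{itemize}
Write $M=\lambda X+Z$, where $Z=M(G)$, and set
\[
N=\binom n{r+1},\qquad d=\binom\ell r\binom{n-\ell}{r+1},\qquad d'=\binom{\ell+1}{r+1}\binom{n-\ell-1}{r}=\beta_nd .
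\]
Rows and columns of $X$ have $d$ and $d'$ nonzero entries. Hence $\|X\|=\sqrt{dd'}$, with unit singular vectors $u_*\propto(x^S)$ and $v_*\propto(x^T)$.

Norms of matrices are operator norms, and $Y,G$ are regarded as Euclidean vectors. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $p$, and $O_P,o_P$ denote orders in probability. Put $q=\lceil(\ell\log n)^3\rceil$, and write $a\prec b$ if $a\leq q^Cb$ for a constant $C=C(p)$. We choose $\delta_0$ so that each of the finitely many factors $q^C$ below is eventually at most $n^{1/100}$. An event holds \emph{with overwhelming probability} if it fails with probability $O(n^{-c})$ for every $c$.

\subsection{Results}

\begin{theorem}\label{main}
(i) Assume (L1) or (L2), and let $\lambda=O(n^{-p/4})$. For any thresholds $\tau_n$,
\begin{equation}\label{nodetect}
\Pr(\|Z\|>\tau_n)\to0\quad\Longrightarrow\quad\Pr(\|M\|>\tau_n)\to0,
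\end{equation}
and likewise with both inequalities reversed. If $\lambda=o(n^{-p/4})$, the Kolmogorov distance between the laws of $\|M\|$ and $\|Z\|$ tends to zero.

(ii) Assume (L1). There is $\delta=\delta(p)>0$ such that, for $\lambda\leq n^{-p/4+\delta}$,
\begin{equation}\label{norecover}
\frac{|\langle\hat x,x\rangle|}{\|\hat x\|\,\|x\|}=o_P(1).
\end{equation}
\end{theorem}

Part (i) of the conjecture fails for $p=3$, $\ell=\lfloor n^{\delta_0}\rfloor$, and $\lambda=n^{-3/4}$. Part (ii) fails for every odd $p$, with $\ell=p$ and $\lambda=n^{-p/4+\delta}$. Each of these signal strengths exceeds (\ref{tradeoff}) by a power of $n$. We do not classify the remaining pairs $(p,\ell)$ or optimize $\delta_0$ and $\delta$.

The detection result follows from a quantitative estimate. Let $s=\sqrt{2\binom pr}$ under (L1). Under (L2), let $s=s_\ell$ be the norm of a finite matrix indexed by forests, defined in Section \ref{sec:gap}. It satisfies $s_\ell/\ell\to\mu$ for a constant $\mu>0.574$.

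\begin{theorem}\label{quant}
Assume (L1) or (L2), and let $\lambda=o(\ell^{-p/2}n^{-(p-1)/4})$. Then
\begin{gather}
\frac{\|Z\|}{\sqrt N}=s+o_P(1),\qquad \frac{\|M\|}{\|Z\|}=1+O_P(\lambda^2)+o_P(n^{-p/2}),\label{value}\\
|\langle\tilde u,u_*\rangle|+|\langle\tilde v,v_*\rangle|=o_P(1).\label{vector}
\end{gather}
Under (L1), the leading left singular vector is asymptotically the data tensor itself:
\begin{equation}\label{itself}
|\langle\tilde u,Y\rangle|/\|Y\|=1-o_P(1).
\end{equation}
\end{theorem}

Since $\E ZZ^\top=dI$, a long matrix with independent entries would suggest $\|Z\|^2\sim d$. By (\ref{value}), $\|Z\|^2$ is instead about $2d$ under (L1) and of order $\ell d$ under (L2).

\section{Preliminaries}

\subsection{Overview}

We pass to the symmetric matrices
\[
H=\frac1{\sqrt N}\begin{bmatrix}0&Z\\Z^\top&0\end{bmatrix},\qquad
\bX=\begin{bmatrix}0&X\\X^\top&0\end{bmatrix},\qquad \Xi=\frac{\lambda}{\sqrt N}\bX .
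\]
The top eigenvalue of $H+\Xi$ is $\|M\|/\sqrt N$, with eigenvector $(\tilde u,\tilde v)/\sqrt2$. In \cite{BGN,F}, the eigenvalue equation is reduced to the range of the signal. Here $X$ has large rank, and we reduce to the leading eigenspace of the noise instead.

\begin{lemma}\label{schur}
Let $P$ be a spectral projection of $H$ and $Q=I-P$. Suppose $\gamma>0$, $H\leq\|H\|-\gamma$ on the range of $Q$, and $\|\Xi\|\leq\gamma/4$. The top eigenvalue $z$ of $H+\Xi$ and a corresponding unit eigenvector $w$ satisfy
\[
\big|z-\|H\|\big|\leq\|P\Xi P\|+\frac2\gamma\|\Xi P\|^2,\qquad \|Qw\|\leq\frac2\gamma\|\Xi P\|.
\]
\end{lemma}
\begin{proof}
Testing with a top eigenvector of $H$ gives $z\geq\|H\|-\|P\Xi P\|$. Hence $R=(z-Q(H+\Xi)Q)^{-1}$ has norm at most $2/\gamma$ on the range of $Q$. The eigenvalue equation gives $Qw=RQ\Xi Pw$. Thus $Pw\neq0$ lies in the kernel of $P(H+\Xi-z)P+P\Xi QRQ\Xi P$, which gives the upper bound on $z$.
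\end{proof}

The two terms involving the signal are much smaller than $\|\bX\|=\sqrt{dd'}$ would indicate.

\begin{proposition}\label{key}
Under (L1) or (L2), $\|H\|=s+o_P(1)$. There are a constant $\gamma>0$ and a spectral projection $P$ of $H$ such that $H\leq\|H\|-\gamma$ on the range of $I-P$ with probability tending to one, and
\[
\|\bX P\|=O_P(\sqrt d),\qquad \|P\bX P\|=O_P(n^{1/100}).
\]
\end{proposition}

To prove this we let $H$ act on polynomials of low degree in $G$. This use of the Hermite basis to bound random matrices is the method of equivalent operators of \cite{BKNPW2}. Because the aspect ratio vanishes, a single type of transition dominates the resulting operator. For $p=3$ that transition splits a leaf of a tree, and the proposition follows from a comparison of rooted and unrooted trees, carried out in Section \ref{sec:gap}.

\subsection{Preliminary lemmas}

Multiplying row $S$ of $M$ by $x^S$ and column $T$ by $x^T$ turns $x$ into the all-ones vector and preserves the law of the noise. We may therefore take $x=\mathbf 1$ when convenient.

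A \emph{configuration} is a pair $(\alpha,S)$, where $\alpha$ is a multiset of at most $q$ subsets of $[n]$ of size $p$, and $|S|\in\{\ell,\ell+1\}$. It is \emph{lower} if $|S|=\ell$ and \emph{upper} otherwise. We identify it with $h_\alpha(G)e_S$, where $h_\alpha$ is the normalized Hermite polynomial. The configurations form an orthonormal basis of the vector-valued polynomials of degree at most $q$, and
\begin{equation}\label{hermite}
G_Eh_\alpha=\sqrt{\alpha_E+1}\,h_{\alpha+E}+\sqrt{\alpha_E}\,h_{\alpha-E}.
\end{equation}
For a matrix $B$ with entries affine in $G$, let $\bar B$ denote multiplication by $B$, compressed to degree at most $q$. If $B$ is a polynomial in such matrices, let $\bar B$ be the same polynomial in their compressions.

\begin{lemma}\label{transfer}
If $B$ is such a polynomial, of degree $D$ and with at most $2n^{\ell+1}$ columns, then
\begin{equation}\label{moments}
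\E\|B\|^{2k}\leq2n^{\ell+1}\|\bar B\|^{2k},\qquad kD\leq q.
\end{equation}
If $D\lesssim\ell^2\log n$ and $t>1$ is fixed, then $\|B\|\leq t\|\bar B\|$ with overwhelming probability.
\end{lemma}
\begin{proof}
$\E\,\mathrm{tr}(B^\top B)^k$ is the sum over $S$ of the squared $L^2$ norms of the alternating products $\cdots BB^\top Be_S$ with $k$ factors. No degree above $q$ occurs, so $B$ may be replaced by $\bar B$. For the second claim, apply Markov's inequality with $k=\lfloor q/D\rfloor\gtrsim\ell\log^2n$.
\end{proof}

A \emph{splitting} takes a lower configuration $(\alpha,S)$ to $(\alpha+E,S\sd E)$, where $|E\cap S|=r$ and $E\setminus S$ meets no member of $\alpha$. Its inverse is a \emph{collapse}. A member $E$ of an upper configuration $(\alpha,T)$ can be collapsed exactly when $E\cap T$ has $r+1$ elements, none of which lies in another member of $\alpha$. Let $A$ be $N^{-1/2}$ times the adjacency matrix of the bipartite graph of splittings.

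\begin{lemma}\label{remainder}
$\bar H=A+V$, where $V$ has nonnegative entries and $\|V\|\prec n^{-1/2}$.
\end{lemma}
\begin{proof}
By (\ref{hermite}), $\bar H$ joins a lower configuration $(\alpha,S)$ to $(\alpha\pm E,S\sd E)$, where $|E\cap S|=r$. Its entries lie in $[0,\sqrt{q/N}]$ and equal $N^{-1/2}$ on splittings. A lower configuration has at most $q$ transitions with the minus sign, and an upper configuration receives at most $d'$ of them. A lower configuration has at most $pq\ell^rn^r$ transitions with the plus sign that are not splittings, and an upper configuration receives at most $q$. Lemma \ref{test} gives $\|V\|\prec n^{r/2}N^{-1/2}$.
\end{proof}

\begin{lemma}\label{norm}
For every $y\in\mathbb R^{\binom np}$,
\begin{equation}\label{lip}
\|M(y)\|\lesssim\ell^{p/2}\|y\|.
\end{equation}
Suppose that $\|A\|\leq s+o(1)$, and that $\langle\psi,A\psi\rangle\geq s-o(1)$ for a nonnegative unit vector $\psi$ supported on configurations with $|\alpha|\leq\ell$. Then $\|H\|=s+o(1)$ with overwhelming probability.
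\end{lemma}
\begin{proof}
Group the entries of $M(y)$ by the $(\ell-r)$-set $S\cap T$. Each group has Frobenius norm at most $\binom pr^{1/2}\|y\|$. A row meets $\binom\ell r$ groups and a column meets $\binom{\ell+1}{r+1}$, so Cauchy--Schwarz gives (\ref{lip}).

By (\ref{moments}) with $k=q$, $\|H\|\leq(1+1/(\ell\log n))\|\bar H\|\leq s+o(1)$ with overwhelming probability. By (\ref{lip}), $\|H\|$ is an $n^{-3/4}$-Lipschitz function of $G$, so it suffices to bound its mean from below. Let $W=(\|H\|-\E\|H\|-n^{-1/4})_+$. Lemma \ref{gauss} gives $\E W^2\lesssim e^{-n/2}$ and $\E\|\psi(G)\|^4\leq9^\ell$. Therefore
\[
s-o(1)\leq\langle\psi,\bar H\psi\rangle\leq\E\big(\|H\|\,\|\psi(G)\|^2\big)\leq\E\|H\|+n^{-1/4}+O(3^\ell e^{-n/4}).\qedhere
\]
\end{proof}

At level $p$ the whole spectrum can be located. Let $\Psi=\binom np^{-1/2}G$, a vector indexed by the rows of $Z$, and
\[
\Sigma=\Big\{\tbinom pr\pm\tbinom j{r+1}:0\leq j\leq p\Big\}.
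\]
This is a set of nonnegative integers, containing $0$, with maximum $s^2$.

\begin{lemma}\label{levelp}
Assume (L1) and fix $\epsilon\in(0,1)$. With overwhelming probability, every eigenvalue of $ZZ^\top/N$ is within $n^{-1/3}$ of $\Sigma$, exactly one is within $n^{-1/3}$ of $s^2$, and
\begin{equation}\label{deflate}
\|ZZ^\top/N-\Psi\Psi^\top\|\leq s^2-1+\epsilon.
\end{equation}
\end{lemma}
\begin{proof}
We compute $A^2$ on lower configurations. It vanishes where $|\alpha|=q$, so let $|\alpha|<q$. Splitting with $E$ and then collapsing $E$ contributes a diagonal entry $\binom pr+O(q/n)$. A different member $F$ can be collapsed exactly when it contains the $r+1$ elements of $S\setminus E$ and no other member of $\alpha$ meets them.

Suppose such an $F$ exists. Let $K$ consist of the elements of $F\cap S$ lying in no other member of $\alpha$. Since $k=|K|\geq r+1>p/2$, the configuration determines $F$. Write
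\[
\alpha=\alpha_0+F,\qquad F=K\sqcup F_0,\qquad S=K\sqcup S_0 .
\]
The splitting and collapse keep $\alpha_0$, exchange $F_0$ with $S_0$, and replace $K$ by a $k$-set $K'$ with $|K\setminus K'|=r+1$. Both $K$ and $K'$ range over the $k$-subsets of the $n-O(q)$ points outside $F_0$, $S_0$, and the members of $\alpha_0$. Thus the off-diagonal part of $A^2$ is a direct sum of Johnson matrices divided by $N$, each tensored with an involution. By Lemma \ref{johnson}, its eigenvalues are $\pm\binom{k-j}{r+1}+O(q/n)$.

It follows that $A^2$ is within $O(q/n)$ of a symmetric operator with spectrum in $\Sigma$. The value $s^2$ requires $k=p$ and $j=0$. Its eigenvectors are the normalized sums $\omega_{\alpha_0}$ of the configurations $(\alpha_0+S,S)$, over all $S$ meeting no member of $\alpha_0$, for $|\alpha_0|\leq q-2$. The component with $\alpha_0=\emptyset$ is biregular with degrees $d$ and $2$. Its Perron vector satisfies the hypothesis of Lemma \ref{norm}, so $\|Z\|^2/N=s^2+o(1)$. Lemmas \ref{transfer} and \ref{remainder} also give $\|\prod_{c\in\Sigma}(ZZ^\top/N-c)\|\prec n^{-1/2}$, which localizes the eigenvalues.

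Next, $\bar\Psi$ is within $o(1)$ of the partial isometry $h_{\alpha_0}\mapsto\omega_{\alpha_0}$, $|\alpha_0|\leq q-1$. Indeed, in (\ref{hermite}) the lowering terms have squared norm at most $q/\binom np$, and the raising terms with $S$ meeting a member of $\alpha_0$ have squared norm $O(q^2/n)$. The spectrum of $A^2-\bar\Psi\bar\Psi^*$ is therefore within $o(1)$ of $[-1,s^2-1]$. Lemma \ref{transfer} gives (\ref{deflate}), and interlacing bounds the second eigenvalue of $ZZ^\top/N$ by $s^2-1+\epsilon$.
\end{proof}

For $p=3$, we draw a configuration as a \emph{diagram}. Each member of $\alpha$ is a node with three half-edges, labelled by its elements. Each $i\in S$ is a \emph{leaf} with one half-edge, labelled $i$. Two half-edges are glued if they are the only two with their label, and all others are \emph{loose}. A \emph{closed tree} is a component that is a tree without loose half-edges. It has at least three leaves. A configuration is \emph{pure} if all its leaves lie in closed trees.

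A splitting replaces a leaf by a node carrying two new leaves and changes nothing else. Hence the projection $\Pi_0$ onto pure configurations commutes with $A$. Theorem \ref{gap} below shows that under (L2) the hypotheses of Lemma \ref{norm} hold and, for an absolute constant $g\in(0,1)$,
\begin{equation}\label{gapeq}
\|A(I-\Pi_0)\|\leq s-g.
\end{equation}

\section{Proof of singular value results: (\ref{nodetect}) and (\ref{value})}

\begin{proof}[Proof of Proposition \ref{key} under (L1)]
Let $P$ project onto the top eigenvector $(u,v)/\sqrt2$ of $H$. Lemma \ref{levelp} gives the norm and the gap. The vectors $u,v$ are independent of $x$, and the characters $x^E$ are orthonormal. Averaging over $x$ gives $\E\bX^2=\mathrm{diag}(dI,d'I)$, so $\E\|\bX P\|^2\leq d$. Likewise, the conditional second moment of $u^\top Xv$ is the squared norm of the linear functional $y\mapsto u^\top M(y)v$. It is $O(1)$ by (\ref{lip}).
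\end{proof}

Under (L2) we do not control the rank of $P$, and argue differently. Take $x=\mathbf 1$. Call $(\alpha,S)$ \emph{even} if $S$ is the set of points covered an odd number of times by some sub-multiset of $\alpha$. Let $\Pi_1$ project onto the even configurations.

\begin{lemma}\label{blocks}
Under (L2), $\Pi_0\leq\Pi_1$, $\Pi_1$ commutes with $A$, and $(I-\Pi_1)V\Pi_0=0$. Moreover,
\begin{equation}\label{Xbounds}
\|\bX\|\prec n^{3/2},\qquad\|\bX\Pi_1\|\prec n,\qquad\|\Pi_1\bX\Pi_1\|\prec1,\qquad\|\bX\Pi_0\|\leq\sqrt{8d}.
\end{equation}
\end{lemma}
\begin{proof}
A pure configuration is even, as witnessed by the nodes of its closed trees. Under a transition to $(\alpha+E,S\sd E)$ we may add $E$ to a witness. Under a transition to $(\alpha-E,S\sd E)$ we may remove $E$, provided it belongs to the witness. This is so for a collapse, since $E$ is then the only member covering two of the leaves. It is also so for any transition from a pure configuration, since $E$ meets $S$. The first three claims follow.

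The operator $\bX$ changes $S$ and keeps $\alpha$. It has at most $d$ nonzero entries in each row and column, all equal to one. If $(\alpha,S)$ is even, then $S$ lies among the at most $3q$ points covered by $\alpha$. So any configuration has $\prec1$ even neighbors, and Lemma \ref{test} gives the second and third bounds. The first is $\|\bX\|=\sqrt{dd'}$.

For the last bound, we show that any $(\alpha,T)$ has at most eight pure neighbors $(\alpha,S)$. Call the set of degree-one points of a component of the hypergraph $\alpha$ a \emph{block} if it has at least three elements. Blocks are disjoint, and $S$ is a union of blocks. Since $|S\setminus T|,|T\setminus S|\leq2$, every block inside $T$ lies in $S$, and no block disjoint from $T$ does. Every other block meets $S\sd T$, so at most three blocks are undetermined.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} under (L2)]
By Lemma \ref{norm} and Theorem \ref{gap}, $\|H\|=s+o(1)$ with overwhelming probability. Let $P$ be the spectral projection of $H$ on $[s-g/2,\infty)$, and let $\gamma=g/4$. It remains to bound $\bX P$ and $P\bX P$.

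Let $\mathcal P$ be the spectral projection of $\bar H$ on $[s-3g/4,\infty)$. For $\Pi=I-\Pi_0$ or $\Pi=I-\Pi_1$, we have $\Pi\mathcal P\bar H=A\Pi\mathcal P+\Pi V\mathcal P$. The left side has norm at least $(s-3g/4)\|\Pi\mathcal P\|$. As in the Davis--Kahan theorem, (\ref{gapeq}) then yields $\|\Pi\mathcal P\|\leq(4/g)\|\Pi V\mathcal P\|$. By Lemmas \ref{remainder} and \ref{blocks},
\[
\|(I-\Pi_0)\mathcal P\|\prec n^{-1/2},\qquad
\|(I-\Pi_1)\mathcal P\|\leq\frac4g\|V\|\,\|(I-\Pi_0)\mathcal P\|\prec n^{-1}.
\]
Insert $I=\Pi_0+(\Pi_1-\Pi_0)+(I-\Pi_1)$ in $\bX\mathcal P$, and $I=\Pi_1+(I-\Pi_1)$ on both sides of $\bX$ in $\mathcal P\bX\mathcal P$. Since $d\gtrsim n^2$, (\ref{Xbounds}) gives
\begin{equation}\label{fockbounds}
\|\bX\mathcal P\|\lesssim\sqrt d,\qquad\|\mathcal P\bX\mathcal P\|\prec1 .
\end{equation}

To return to the random matrix, let $D=\lceil1024s^2g^{-2}\log n\rceil\lesssim\ell^2\log n$ and define the polynomial
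\[
\varphi(t)=\Pr\Big(\mathrm{Bin}\Big(D,\frac{t+2s}{4s}\Big)\geq D\,\frac{3s-5g/8}{4s}\Big),\qquad|t|\leq2s .
\]
It takes values in $[0,1]$. By Hoeffding's inequality, it is at most $n^{-2}$ for $t\leq s-3g/4$ and at least $1/2$ for $t\geq s-g/2$. The first property extends (\ref{fockbounds}) from $\mathcal P$ to $\varphi(\bar H)$. Lemma \ref{transfer} extends it to $\varphi(H)$, with overwhelming probability. By the second property, $P=\varphi(H)B$ for some $B$ with $\|B\|\leq2$, so it extends to $P$.
\end{proof}

\begin{proof}[Proof of (\ref{value})]
We have $\|\Xi\|\lesssim\lambda\ell^{p/2}n^{r/2}\to0$, so Lemma \ref{schur} applies. Under either assumption, $d/N\leq\binom\ell r\lesssim s$. Proposition \ref{key} gives
\[
\|\Xi P\|^2=O_P(\lambda^2s),\qquad
\|P\Xi P\|=O_P\big(\lambda n^{1/100}N^{-1/2}\big)=O_P\big(\lambda^2+n^{1/50}/N\big).
\]
Since $N\gtrsim n^{(p+1)/2}$, division by $\|H\|=s+o_P(1)$ completes the proof.
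\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We may assume $\tau_n>0$. Let $m=\binom np$. By homogeneity, $\|Z\|=\|G\|\,\Theta$, where $\Theta=\|M(G/\|G\|)\|$ is independent of $\|G\|$. Set
\[
\nu=\sqrt{2m}\log\frac{\|G\|}{\sqrt m},\qquad
\zeta=\sqrt{2m}\log\frac{\tau_n}{\sqrt m\,\Theta},\qquad
\Delta=\sqrt{2m}\log\frac{\|M\|}{\|Z\|}.
\]
The events in (\ref{nodetect}) are $\{\nu>\zeta\}$ and $\{\nu+\Delta>\zeta\}$. Here $\nu$ is asymptotically standard normal and independent of $\zeta$, and $\Delta=O_P(1)$ by (\ref{value}). If $\Pr(\nu>\zeta)\to0$, independence forces $\zeta\to\infty$ in probability. Then $\Pr(\nu+\Delta>\zeta)\to0$ as well. The reversed inequalities are treated in the same way. If $\lambda=o(n^{-p/4})$, then $\Delta=o_P(1)$, and conditioning on $\Theta$ shows that the two probabilities differ by $o(1)$, uniformly in $\tau_n$.
\end{proof}

\section{Proof of singular vector results: (\ref{norecover}), (\ref{vector}), and (\ref{itself})}

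\begin{proof}[Proof of (\ref{vector}) and (\ref{itself})]
Let $w=(\tilde u,\tilde v)/\sqrt2$. By Lemma \ref{schur} and Proposition \ref{key},
\[
\|\bX w\|\leq\|\bX P\|+\|X\|\,\|Qw\|=o_P(\|X\|).
\]
Since $\|X\|\langle\tilde u,u_*\rangle=\langle X^\top\tilde u,v_*\rangle$, and similarly for $\tilde v$, this proves (\ref{vector}). Under (L1), $\|MM^\top-ZZ^\top\|=o_P(N)$. Evaluating the quadratic form of the matrix in (\ref{deflate}) at $\tilde u$ gives $\langle\tilde u,\Psi\rangle^2\geq1-o_P(1)$. As $\Psi-Y/\|Y\|$ tends to zero in probability, (\ref{itself}) follows.
\end{proof}

For (\ref{norecover}), we show that $\hat x$ is asymptotically parallel to a polynomial in $Y$ of bounded degree. The vector $\hat x$ could be very short, so a lower bound on its length is needed. This comes from a second polynomial, which has nonnegative coefficients.

\begin{proof}[Proof of (\ref{norecover})]
Let $\delta\leq1/20$, so that $\|\Xi\|\lesssim n^{-1/5}$. Put $W=MM^\top/(2d)$, and note that $2d/N=s^2+O(1/n)$. By Lemma \ref{levelp}, on an event $\Omega$ of overwhelming probability, the eigenvalues of $W$ are within $O(n^{-1/5})$ of $s^{-2}\Sigma$, exactly one is near $1$, and $\|Y\|,\|M\|\leq n^{p/2}$.

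\medskip
{\it Polynomial approximation.} Define $\mathcal R(w)_i=\sum_{S\not\ni i}w_S(M^\top w)_{S\cup\{i\}}$. Then $\mathcal R(\tilde u)=\|M\|\hat x$, and by Cauchy--Schwarz,
\[
\|\mathcal R(w)-\mathcal R(w')\|\lesssim\|M\|(\|w\|+\|w'\|)\|w-w'\|.
\]
For a large constant $C$, let
\[
\varphi_1(t)=\prod_{c\in\Sigma\setminus\{s^2\}}\Big(\frac{s^2t-c}{s^2-c}\Big)^{15p},\qquad\varphi_2(t)=t^{\lceil C\log n\rceil}.
\]
On $\Omega$, both equal $1+o(1)$ at the top eigenvalue of $W$ and are $O(n^{-3p})$ at the others. Hence each of $f=\mathcal R(\varphi_1(W)Y)$ and $f^+=\mathcal R(\varphi_2(W)Y)$ has the form
\begin{equation}\label{parallel}
(1+o(1))\,\langle\tilde u,Y\rangle^2\|M\|\,\hat x+O(1/n).
\end{equation}
Here the $o(1)$ is a scalar, the last term is a vector of norm $O(1/n)$, and both bounds are uniform on $\Omega$.

\medskip
{\it A lower bound.} Replacing $Y_E$ by $x^EY_E$ multiplies $f_i$ and $f^+_i$ by $x_i$. The laws of $(|f_i|)_i$ and $(|f_i^+|)_i$ given $x$ thus do not depend on $x$, and in this step we take $x=\mathbf 1$. Write $a\succeq b$ if $a-b$ has nonnegative Hermite coefficients, entrywise for vectors and matrices. The polynomials $a\succeq0$ are closed under sums and products, and include $G_E$ and $G_E^2-1$. In
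\[
(ZZ^\top G)_S=\sum_{T,S'}Z_{S,T}Z_{S',T}G_{S'},
\]
each of the $d$ admissible sets $T$ allows the two choices $S'=S$ and $S'=S\sd T$. Both contribute $G_{S\sd T}^2G_S\succeq G_S$. Hence $WG\succeq G$, and by induction $\varphi_2(W)Y\succeq G$. Consequently each $f^+_i$ dominates a monomial in $G$, so $\E\|f^+\|^2\geq1$. By (\ref{moments}), $\E\|f^+\|^4\leq n^{O(1)}$, so the complement of $\Omega$ contributes $o(1)$. Now (\ref{parallel}) gives $\E\|f\|^2\geq1/2$ for large $n$.

\medskip
{\it Correlation.} The entries of $f$ are polynomials in $Y$ of degree at most $D=D(p)$. Fix $i\neq j$ and apply Lemma \ref{SW} with target $x_ix_j$. By induction, $|\kappa_\alpha|\lesssim\lambda^{|\alpha|}$ for $|\alpha|\leq2D$, and $\kappa_\alpha=0$ unless $i$ and $j$ are the only points covered an odd number of times by $\alpha$. Such an $\alpha$ with $k$ members covers at most $pk/2-1$ other points. Taking $\delta\leq1/(8D)$,
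\[
\sum_{|\alpha|\leq2D}\kappa_\alpha^2\lesssim\sum_{k\leq2D}\lambda^{2k}n^{pk/2-1}\lesssim n^{4D\delta-1}\leq n^{-1/2}.
\]
Together with hypercontractivity, applied given $x$, this shows $\E(f_if_jx_ix_j)\lesssim n^{-1/4}(\E f_i^2\,\E f_j^2)^{1/2}$. Summing over $i$ and $j$ gives $\E\langle f,x\rangle^2\lesssim n^{3/4}\E\|f\|^2$. By the Markov and Carbery--Wright inequalities, with probability tending to one,
\[
\langle f,x\rangle^2\leq n^{0.8}\,\E\|f\|^2,\qquad\|f\|^2\geq n^{-0.1}\,\E\|f\|^2\geq n^{-0.1}/2 .
\]
The squared correlation of $f$ with $x$ is then at most $n^{-0.1}$. By (\ref{parallel}), $\hat x\neq0$ and $\hat x/\|\hat x\|-f/\|f\|\to0$.
\end{proof}

\section{Spectral gap of the splitting operator}\label{sec:gap}

Throughout this section $p=3$ and $N=\binom n2$.

\begin{theorem}\label{gap}
Under (L2), the hypotheses of Lemma \ref{norm} hold with $s=s_\ell$, and $\|A(I-\Pi_0)\|\leq s_\ell-g$ for an absolute constant $g\in(0,1)$.
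\end{theorem}

Fix $\theta=0.33$. We show that a leaf contributes more than $\sqrt\theta$ to the norm when it lies in a closed tree, and at most about $\sqrt\theta$ otherwise. The operators below are analogous to Hoffman's growth and pruning operators on rooted trees \cite{Hof}, whose commutator is also diagonal.

Consider isomorphism classes of trees $\tau$ with all degrees in $\{1,3\}$ and $L(\tau)\geq3$ leaves. Let $\mathcal T$ be the space of finitely supported real functions on them, with $\|\phi\|^2=\sum_\tau2^{L(\tau)}\phi(\tau)^2/|\Aut\,\tau|$. A \emph{cherry} is a pair of leaves with a common neighbor, in a tree with at least four leaves. Write $\tau/c$ for $\tau$ with the cherry $c$ deleted, and $\tau_a$ for $\tau$ with two new leaves attached to the leaf $a$. Define
\[
U\phi(\tau)=\sum_{\text{cherries }c}\phi(\tau/c),\qquad U^*\phi(\tau)=\sum_{\text{leaves }a}\phi(\tau_a).
\]
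These are adjoint, because $\tau_a$ with its new cherry marked has twice as many automorphisms as $\tau$ with $a$ marked.

If $L(\tau)\geq4$, the cherries of $\tau_a$ are the new one and those of $\tau$ that avoid $a$. It follows that $\Gamma=U^*U-UU^*$ multiplies $\phi(\tau)$ by the number of leaves minus the number of cherries. On the three-leaf tree, $\Gamma=6$.

Extend $U$, $L$, and $\Gamma$ to ordered forests $\bigoplus_t\mathcal T^{\otimes t}$ by summing over the factors. Then $\Gamma=U^*U-UU^*$ remains diagonal, $L/2\leq\Gamma\leq2L$, and one splitting changes $\Gamma$ by at most $4$. Let $s_\ell$ be the norm of $U$ on forests with $\ell$ leaves, with $s_\ell=0$ for $\ell\leq2$. For $\ell\geq3$,
\[
s_{\ell-1}^2+\ell/2\leq s_\ell^2\leq s_{\ell-1}^2+2\ell .
\]
Thus $s_\ell$ is nondecreasing and of order $\ell$, with bounded increments. If $v$ is a unit vector, $v^+=Uv/\|Uv\|$, and $v^-=U^*v/\|U^*v\|$, then $\|U^*v^+\|\geq\|Uv\|$ and $\|Uv^-\|\geq\|U^*v\|$. Hence
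\begin{equation}\label{ladder}
\|Uv^+\|^2\geq\|Uv\|^2+\langle v^+,\Gamma v^+\rangle,\qquad
\|U^*v^-\|^2\geq\|U^*v\|^2-\langle v^-,\Gamma v^-\rangle .
\end{equation}
Let $\mu$ be the supremum of $\langle\phi,U\phi\rangle/\langle\phi,L\phi\rangle$ over $t\geq1$ and nonzero $\phi\in\mathcal T^{\otimes t}$.

\begin{lemma}\label{slope}
$s_\ell/\ell\to\mu$ and $\liminf(s_\ell-s_{\ell-1})\geq\mu$.
\end{lemma}
\begin{proof}
Let $\phi$ be a unit vector, and let $\Phi_j$ be the part of $\phi^{\otimes k}$ with $j$ leaves. The weights $\|\Phi_j\|^2$ are the law of a sum of $k$ bounded i.i.d.\ variables with mean $\bar L=\langle\phi,L\phi\rangle$. Therefore
\[
k\langle\phi,U\phi\rangle\leq\sum_js_j\|\Phi_j\|\,\|\Phi_{j+1}\|\leq\sum_js_j\|\Phi_j\|^2\leq s_{\lfloor k\bar L\rfloor}+O_\phi(\sqrt k),
\]
and $\liminf s_\ell/\ell\geq\mu$. Conversely, let the unit vector $v_0\in\mathcal T^{\otimes t}$ attain $s_\ell$, and put $v_{j+1}=v_j^+$. By (\ref{ladder}), $\|Uv_j\|\geq s_\ell$. Testing with $v_0+\dots+v_k$ gives $\mu\geq ks_\ell/((k+1)(\ell+k))$ for all $k$. The first claim follows.

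Next let $v$ be a unit vector with $\ell$ leaves and $UU^*v=s_{\ell-1}^2v$. Then $s_\ell^2-s_{\ell-1}^2\geq\langle v,\Gamma v\rangle$, so it suffices to show $\langle v,\Gamma v\rangle\geq(2\mu^2-o(1))\ell$. Suppose instead that $\langle v,\Gamma v\rangle\leq(2\mu^2-3\epsilon)\ell$ for some $\epsilon>0$ and infinitely many $\ell$.

Choose a Lipschitz function $\chi$ equal to one below $2\mu^2-2\epsilon$ and to zero above $2\mu^2-\epsilon$. By Markov's inequality, the norm of $\chi(\Gamma/\ell)v$ is bounded away from zero. Let $w_0$ be its normalization. The entries of $U$ are nonnegative, and $\chi(\Gamma/\ell)$ changes by $O_\epsilon(1/\ell)$ under a splitting. Hence $[U,\chi(\Gamma/\ell)]$ has norm $O_\epsilon(1)$ on forests with $\ell-1$ leaves, and $\|U^*w_0\|^2\geq s_{\ell-1}^2-O_\epsilon(\ell)$.

Put $w_{j+1}=w_j^-$. The vector $w_j$ is supported where $\Gamma\leq(2\mu^2-\epsilon)\ell+4j$. By (\ref{ladder}), as long as the right side stays positive,
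\[
s_{\ell-1-k}^2\geq\|U^*w_k\|^2\geq s_{\ell-1}^2-O_\epsilon(\ell)-k(2\mu^2-\epsilon)\ell-4k^2.
\]
Take $k=\lfloor t\ell\rfloor$ with $t>0$ small and divide by $\ell^2$. In the limit, $(\mu^2+4)t^2\geq\epsilon t$, which is false for small $t$.
\end{proof}

\begin{lemma}\label{numeric}
$\mu>0.5749>\sqrt\theta$.
\end{lemma}
\begin{proof}
Let $\phi_3$ be the indicator of the three-leaf tree and $\phi_{k+1}=U\phi_k$. We name a tree by the subtree on its internal vertices: a path $P_j$, a spider $Y_{abc}$ with legs of lengths $a,b,c$, or the six-vertex tree $\mathsf H$ with two branch points. The definition of $U$ gives
\[
\begin{array}{c|l|l|l|c}
k&\tau&\phi_k(\tau)&|\Aut\,\tau|&2^{-k}\|\phi_k\|^2\\\hline
3&P_1&1&6&1/6\\
4&P_2&2&8&1/2\\
5&P_3&4&8&2\\
6&P_4,\ Y_{111}&8,\ 12&8,\ 48&11\\
7&P_5,\ Y_{211}&16,\ 28&8,\ 16&81\\
8&P_6,\ Y_{311},\ Y_{221},\ \mathsf H&32,\ 60,\ 72,\ 112&8,\ 16,\ 16,\ 128&775
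\end{array}
\]
Put $\psi_k=\phi_k/\|\phi_k\|$ and $t_k=\|U\psi_k\|^2$. Then $t_3,\dots,t_7$ are $6$, $8$, $11$, $162/11$, $1550/81$. The trees in the last row have $2,3,3,4$ cherries, so $\langle\psi_8,\Gamma\psi_8\rangle=8-2295/775$. By (\ref{ladder}), $t_8>24.17$. Using $\Gamma\geq\lceil k/2\rceil$ on trees with $k$ leaves, we get $t_9>29.17$, $t_{10}>34.17$, and $t_{11}>40.17$. Thus $\sqrt{t_3},\dots,\sqrt{t_{11}}$ exceed
\[
2.449,\quad2.828,\quad3.316,\quad3.837,\quad4.374,\quad4.916,\quad5.400,\quad5.845,\quad6.337 .
\]
Let $\phi=\sum_{k=3}^{12}c_k\psi_k$ with $(c_3,\dots,c_{12})=(50,70,71,64,53,41,30,20,12,6)$. Then
\[
\langle\phi,U\phi\rangle=\sum_k\sqrt{t_k}\,c_kc_{k+1}>71360,\qquad\langle\phi,L\phi\rangle=\sum_kkc_k^2=124108 .
\]
The ratio exceeds $0.5749$, whose square exceeds $0.3305$.
\end{proof}

The upper bounds rest on the following inequality.

\begin{lemma}\label{twopart}
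Let $W=W'+W''$ map $\bigoplus_{a+b=k}\mathcal K_{a,b}$ to $\bigoplus_{a+b=k+1}\mathcal K_{a,b}$, where the sums are orthogonal and $a\geq a_0$, $b\geq b_0$. Suppose that $W':\mathcal K_{a,b}\to\mathcal K_{a+1,b}$ and $W'':\mathcal K_{a,b}\to\mathcal K_{a,b+1}$ have squared norms at most $\xi'_a\eta'_a$ and $\xi_b\eta_b$, with all four factors nonnegative. Then, with $\eta'_{a_0-1}=\eta_{b_0-1}=0$,
\[
\|W\|^2\leq\max_{a+b=k}\big(\xi'_a\eta'_a+\xi_b\eta_b+\xi'_a\eta_{b-1}+\xi_b\eta'_{a-1}\big).
\]
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $\|(Ww)_{a,b}\|^2\leq(\eta'_{a-1}+\eta_{b-1})(\xi'_{a-1}\|w_{a-1,b}\|^2+\xi_{b-1}\|w_{a,b-1}\|^2)$. Sum over $a+b=k+1$.
\end{proof}

From now on, $\rho_b=\xi_b\eta_b$, where $\eta_0=0$ and
\[
(\xi_1,\eta_1)=(0.64,\,1.5625),\qquad(\xi_2,\eta_2)=(0.8,\,2.5),\qquad(\xi_b,\eta_b)=\big(\theta(b+\tfrac12),\,b+\tfrac12\big)\quad(b\geq3).
\]
Direct substitution shows that, for all $b\geq1$,
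\begin{equation}\label{weights}
\xi_b+\theta\eta_{b-1}\leq2\theta b,\qquad\rho_b\leq\theta b^2+b .
\end{equation}
A \emph{labelled rooted forest} is a finite sequence of rooted binary trees in which the two unordered children of each internal node carry distinct labels from $[n]$. Each leaf can be split in $N$ ways. Let $\mathcal G_k$ be the bipartite graph of splittings between such forests with $k$ and $k+1$ leaves.

\begin{lemma}\label{rooted}
The adjacency matrix of $\mathcal G_k$ has squared norm at most $N\rho_k$.
\end{lemma}
\begin{proof}
We use induction. For $k=1$ the only nontrivial component is a star with $N$ edges, and $\rho_1=1$. Let $k\geq2$. The number of trees is constant on a component. If it is one, the top node is never collapsed, and we replace the tree by its two subtrees, ordered by label. So we may assume there are at least two trees.

Apply Lemma \ref{twopart}, with $a\geq1$ counting the leaves of the first tree and $b\geq1$ the others. By symmetry it suffices to check, for $a\geq b$, that
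\[
\rho_a+\rho_b+\xi_a\eta_{b-1}+\xi_b\eta_{a-1}\leq\rho_{a+b}.
\]
For $(a,b)=(1,1),(2,1),(2,2)$ this reads $2\leq2$, $4\leq4.0425$, and $6.5\leq6.6825$. For $a\geq3$ and $b=1,2$, after subtracting $\rho_a$, it reads
\[
0.64a+0.68\leq0.66a+0.66,\qquad1.315625a+1.8578125\leq1.32a+1.98 .
\]
For $a,b\geq3$ the left side is $\theta k(k+1)\leq\theta(k+\frac12)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
{\it Closed trees.} Consider the splitting graph, divided by $\sqrt N$, on diagrams consisting only of $t$ closed trees with $a$ or $a+1$ leaves in total, where $a\leq\ell$. A diagram with $a$ leaves uses $2a-3t$ labels. By Perron--Frobenius and averaging, the norm is attained on a nonnegative function invariant under relabelling. On such functions the two-step operator is $\binom{n-2a+3t}{2}N^{-1}U^*U$, acting on the symmetric part of $\mathcal T^{\otimes t}$. For the same reason, the norm of $U$ is attained on that symmetric part. The largest norm over $t$ thus lies between $s_a(1-O(a/n))$ and $s_a$.

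For $a=\ell$, the Perron vector is the vector $\psi$ required in Lemma \ref{norm}. If the diagram has further components and these are held fixed, the splittings of closed trees form a subgraph of the graph just considered. Their norm is therefore at most $s_a$. In particular, $\|A\Pi_0\|\leq s_\ell$.

\medskip
{\it Other components.} In a component that is not a closed tree, call a set of nodes a \emph{branch} if it induces a tree and has exactly one half-edge, its root, that is not glued within the set. Every leaf is a branch. Two branches that intersect are nested. Otherwise the root of each would be glued to a node of the other, and their union would be a closed tree. So the maximal branches partition the leaves outside closed trees. Let $b$ be the number of these leaves.

Splitting such a leaf enlarges one maximal branch, keeps its root label, and changes nothing else. Consider the graph of these splittings. Ordering the maximal branches in all possible ways gives a finite covering graph, whose norm is no smaller. On a component of the cover, the sequence of root labels and the rest of the diagram are constant, so the component embeds in $\mathcal G_b$. By Lemma \ref{rooted}, these splittings contribute to $A$ an operator of squared norm at most $\rho_b$.

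\medskip
{\it The gap.} By Lemma \ref{numeric}, choose $c\in(0,1)$ with $\mu>\sqrt\theta+2c$. By Lemma \ref{slope}, the increments of $s_\ell$ are nonnegative and eventually exceed $\sqrt\theta+2c$. So we may choose $\ell_0$ such that, for $\ell\geq\ell_0$,
\[
cs_\ell\geq2,\qquad s_{\ell-b}+\sqrt\theta\,b\leq s_\ell-cb\quad(1\leq b\leq\ell).
\]
Sort the configurations that are not pure by the numbers $a\geq0$ and $b\geq1$ of leaves inside and outside closed trees. Apply Lemma \ref{twopart} with $\xi'_a=\sqrt\theta\,s_a$ and $\eta'_a=s_a/\sqrt\theta$. By (\ref{weights}),
\begin{align*}
\|A(I-\Pi_0)\|^2&\leq\max_{a+b=\ell}\Big(s_a^2+\rho_b+\frac{s_a}{\sqrt\theta}(\theta\eta_{b-1}+\xi_b)\Big)
\leq\max_{a+b=\ell}\big((s_a+\sqrt\theta\,b)^2+b\big)\\
&\leq\max_{1\leq b\leq\ell}\big((s_\ell-cb)^2+b\big)\leq\max_{1\leq b\leq\ell}\big(s_\ell^2-b(cs_\ell-1)\big)\leq s_\ell^2-\frac{cs_\ell}2 ,
\end{align*}
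where we used $cb\leq s_\ell$. The theorem follows with $g=c/4$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}[Schur test]\label{test}
If the absolute row and column sums of a matrix are at most $a$ and $b$, its norm is at most $\sqrt{ab}$.
\end{lemma}

\begin{lemma}\label{gauss}
Let $G$ be a standard Gaussian vector.
\begin{itemize}
\item[(a)] (Concentration) If $f$ is $\sigma$-Lipschitz, then $\Pr(|f(G)-\E f(G)|>t)\leq2e^{-t^2/(2\sigma^2)}$.
\item[(b)] (Hypercontractivity \cite{J}) If $f$ is a polynomial of degree at most $D$, then $\E f(G)^4\leq9^D(\E f(G)^2)^2$.
\item[(c)] (Carbery--Wright \cite{CW}) If $f$ is a nonzero polynomial of degree at most $D$, then for a universal $C$, $\Pr(|f(G)|\leq\epsilon\,\E|f(G)|)\leq CD\epsilon^{1/D}$.
\end{itemize}
\end{lemma}

\begin{lemma}[Johnson scheme \cite{D}]\label{johnson}
Let $m\geq2k$. The matrix on $k$-subsets of an $m$-set with entries $\mathbf 1\{|K\setminus K'|=i\}$ has eigenvalues
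\[
\sum_{h}(-1)^h\binom jh\binom{k-j}{i-h}\binom{m-k-j}{i-h}=\binom{k-j}i\binom mi+O_k(m^{i-1}),\qquad0\leq j\leq k.
\]
The eigenspace indexed by $j=0$ consists of the constant vectors.
\end{lemma}

\begin{lemma}[Theorem 2.2 of \cite{SW}]\label{SW}
Let $Y=W+G$, where $G$ is standard Gaussian and independent of the bounded random vector $W$. Let the target $w$ be a bounded scalar function of $W$. For multi-indices $\alpha$, define recursively
\[
\kappa_\alpha=\E(wW^\alpha)-\sum_{\beta\leq\alpha,\ \beta\neq\alpha}\kappa_\beta\binom\alpha\beta\E W^{\alpha-\beta}.
\]
Every polynomial $f$ of degree at most $D$ satisfies $(\E f(Y)w)^2\leq\E f(Y)^2\sum_{|\alpha|\leq D}\kappa_\alpha^2/\alpha!$.
\end{lemma}

\end{document}
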